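\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The modular characterization of supersolvability]{A short proof of the modular characterization of supersolvable lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foldes and Woodroofe showed that a finite lattice is supersolvable exactly
when it has a chain-modular maximal chain. Their direct proof adapts
Birkhoff's normal form for the sublattice generated by two chains. We give
a short proof that checks the distributive law on three elements instead.
It needs no normal form, rank function or edge labeling, and applies each
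of the two modularity hypotheses once.
\end{abstract}

\maketitle

\section{Introduction and background}\label{sec:intro}

Supersolvable lattices, introduced by Stanley \cite{Stanley:1972}, carry a
distinguished chain modeled on a chief series of a supersolvable group. A
maximal chain $\mathbf{m}$ of a finite lattice $L$ is a \emph{chief chain}
if $\mathbf{m}\cup\mathbf{c}$ generates a distributive sublattice for every
chain $\mathbf{c}$ of $L$. The lattice is \emph{supersolvable} if it has a
chief chain.

Two instances of the modular law suffice to recognize such a chain. An
element $m$ is \emph{left-modular} if
\begin{equation}\label{eq:L}
(x\vee m)\wedge y=x\vee(m\wedge y)\qquad\text{for all }x\leq y\text{ in }L.
\tag{L}
\end{equation}
A chain $\mathbf{m}$ is \emph{right chain-modular} if each pair $m<m'$ of
its elements satisfies
\begin{equation}\label{eq:R}
(m\vee z)\wedge m'=m\vee(z\wedge m')\qquad\text{for all }z\text{ in }L.
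\tag{R}
\end{equation}
A right chain-modular chain of left-modular elements is called
\emph{chain-modular}. Our purpose is to give a simpler proof of the
following result.

\begin{thm}[{Foldes and Woodroofe \cite[Theorem 1.2]{FW:2022}}]\label{thm:main}
Let $\mathbf{m}$ be a maximal chain in a finite lattice $L$. Then
$\mathbf{m}$ is a chief chain if and only if it is chain-modular.
\end{thm}

The theorem descends from Birkhoff's result that two chains in a modular
lattice generate a distributive sublattice \cite[\S III.7]{Birkhoff:1967}.
Stanley \cite[Proposition 2.1]{Stanley:1972} showed that it is enough for
one of the chains to consist of two-sided modular elements. McNamara and
Thomas \cite{MT:2006}, building on work of Liu \cite{Liu:1999} and McNamara
\cite{McNamara:2003} on $EL$-labelings, showed that left-modularity suffices
for a maximal chain in a finite graded lattice. Thomas \cite{Thomas:2005}
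then gave a purely lattice-theoretic proof of that fact.

The arguments of Stanley and of Thomas, as well as the first proof of
Theorem~\ref{thm:main} in \cite{FW:2022}, follow Birkhoff's plan. One proves
two dual families of identities in $2r$ variables by induction on $r$. One
then puts joins of elements $m_i\wedge c_j$ into a normal form, and uses the
identities to show that these joins make up the generated sublattice.
Finally, one exhibits this sublattice as a homomorphic image of the lattice
of order ideals of a product of two chains. The second proof in
\cite{FW:2022} constructs a rank function, and so reduces the problem to the
theorem of McNamara and Thomas.

Our proof omits all of these steps. It rests on two observations about the
pairs
\[
p=m_i\wedge c_j,\qquad q=m_{i-1}\vee c_{j-1}.
\]
First, for any such pair, each element of the generated sublattice is above
$p$ or below $q$. Second, whenever $x<y$, some such pair has $p\nleq x$ and
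$y\nleq q$. Together, these prevent $x<y$ from being the two sides of the
distributive law.

The same proof gives quick access to the characterizations that involve
gradedness. An element $m$ of a graded lattice with rank function $\rho$ is
\emph{rank modular} if $\rho(m\vee z)+\rho(m\wedge z)=\rho(m)+\rho(z)$ for
all $z$.

\begin{thm}[{McNamara and Thomas \cite{MT:2006}; Foldes and Woodroofe \cite{FW:2022}}]\label{thm:graded}
These conditions on a maximal chain $\mathbf{m}$ in a finite lattice $L$ are
equivalent:
\begin{enumerate}
\item $\mathbf{m}$ is a chief chain;
\item $L$ is graded, and each element of $\mathbf{m}$ is rank modular;
\item $L$ is graded, and each element of $\mathbf{m}$ is left-modular.
\end{enumerate}
\end{thm}

\subsection*{Organization}

Sections~\ref{sec:prelim} and~\ref{sec:main} contain the entire proof of
Theorem~\ref{thm:main}, which relies on no outside results. The later
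sections are supplements. In Section~\ref{sec:vary} we note which hypotheses
may be dropped, and in Section~\ref{sec:graded} we deduce
Theorem~\ref{thm:graded}. Section~\ref{sec:questions} recalls a question on
the non-discrete case.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $L$ is a lattice with least element $\hat{0}$
and greatest element $\hat{1}$, and
\[
\mathbf{m}:\ \hat{0}=m_0<\cdots<m_n=\hat{1}
\qquad\text{and}\qquad
\mathbf{c}:\ \hat{0}=c_0<\cdots<c_k=\hat{1}
\]
are finite chains in $L$. By a \emph{split} of these chains we mean a pair
\[
(p,q)=(m_i\wedge c_j,\ m_{i-1}\vee c_{j-1}),
\qquad 1\leq i\leq n,\quad 1\leq j\leq k.
\]
Our first observation requires no modularity.

\begin{lem}\label{lem:split}
If $(p,q)$ is a split, then every element $z$ of the sublattice generated by
$\mathbf{m}\cup\mathbf{c}$ satisfies $z\geq p$ or $z\leq q$.
\end{lem}

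\begin{proof}
The set $S=\{z\in L: z\geq p\text{ or }z\leq q\}$ contains both chains,
since $m_i,c_j\geq p$ and $m_{i-1},c_{j-1}\leq q$. Let $a,b\in S$. If one of
them is $\geq p$, then so is $a\vee b$. Otherwise both are $\leq q$, and
then so is $a\vee b$. Thus $S$ is closed under joins, and dually under
meets.
\end{proof}

\begin{rem}
The idea of Lemma~\ref{lem:split} is classical. It underlies the Splitting
Theorem for free products \cite[Theorem VI.1.11]{Gratzer:2003}; see also
Whitman \cite{Whitman:1943}. Thomas \cite[Lemma 2]{Thomas:2005} applies the
Splitting Theorem to the free product of a chain and a point, before turning
to Birkhoff's method to handle two chains.
\end{rem}

\section{Equivalence with chain-modularity}\label{sec:main}

Our second observation is that chain-modularity lets splits detect every
strict inequality.

\begin{lem}\label{lem:separate}
If $\mathbf{m}$ is chain-modular and $x<y$ in $L$, then there is a split
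$(p,q)$ with $p\nleq x$ and $y\nleq q$.
\end{lem}

\begin{proof}
Since $y\nleq x$, there is a least $i$ with $m_i\wedge y\nleq x$, and
$i\geq1$. Put $t=x\vee m_{i-1}$. By \eqref{eq:L} and the minimality of $i$,
\[
t\wedge y=x\vee(m_{i-1}\wedge y)=x.
\]
Therefore $m_i\wedge y\nleq t$.

In particular $m_i\nleq t$, so there is a least $j$ with
$m_i\wedge c_j\nleq t$, and $j\geq1$. Put $p=m_i\wedge c_j$ and
$q=m_{i-1}\vee c_{j-1}$. Then $p\nleq x$, because $x\leq t$. By
\eqref{eq:R} and the minimality of $j$,
\[
m_i\wedge q=m_{i-1}\vee(m_i\wedge c_{j-1})\leq t.
\]
As $m_i\wedge y\nleq t$, it follows that $y\nleq q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mathbf{m}$ is a chief chain. An instance of \eqref{eq:L} or
\eqref{eq:R} takes place in the sublattice generated by $\mathbf{m}$ and the
chain $\{x,y\}$ or $\{z\}$, respectively. That sublattice is distributive,
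hence modular, so $\mathbf{m}$ is chain-modular.

Conversely, suppose that $\mathbf{m}$ is chain-modular. Let $\mathbf{c}$ be
any chain. We may assume that it contains $\hat{0}$ and $\hat{1}$, as these
already lie in $\mathbf{m}$. Given $u,v,w$ in the sublattice generated by
$\mathbf{m}\cup\mathbf{c}$, put
\[
x=(u\wedge v)\vee(u\wedge w)\qquad\text{and}\qquad y=u\wedge(v\vee w).
\]
We have $x\leq y$, as in any lattice. If $x<y$, then
Lemma~\ref{lem:separate} gives a split $(p,q)$ with $p\nleq x$ and
$y\nleq q$. The latter forces $u\nleq q$, and also forces at least one of
$v\nleq q$ and $w\nleq q$, say the first. By Lemma~\ref{lem:split}, both $u$
and $v$ are $\geq p$. But then $p\leq u\wedge v\leq x$, a contradiction.
Hence $x=y$, and the sublattice is distributive.
\end{proof}

\begin{rem}
For a cover relation $x\lessdot y$, the index $i$ in
Lemma~\ref{lem:separate} is the usual edge label of Stanley
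\cite{Stanley:1972} and Liu \cite{Liu:1999}, which also appears in
\cite[Section 4]{FW:2022}. The last step of the proof above is a form of the
standard principle that a lattice is distributive when prime ideals separate
its elements. What we add is that splits provide the separation.
\end{rem}

\section{How to weaken the hypotheses}\label{sec:vary}

The proof of Lemma~\ref{lem:separate} applies \eqref{eq:R} only to a pair
$m_{i-1}<m_i$. We therefore obtain the following with no further argument.

\begin{cor}[{Foldes and Woodroofe \cite[Section 5]{FW:2022}}]\label{cor:covers}
Let $\mathbf{m}$ be a maximal chain of left-modular elements in a finite
lattice. If each cover relation of $\mathbf{m}$ satisfies \eqref{eq:R}, then
$\mathbf{m}$ is a chief chain.
\end{cor}

Finiteness and maximality are also inessential. The resulting statement is
implicit in \cite[Section 3]{FW:2022} (see also
\cite[Section 3.2]{FW:2025}), and contains the theorems of Birkhoff and of
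Stanley mentioned in Section~\ref{sec:intro}.

\begin{cor}\label{cor:general}
A chain $\mathbf{m}$ in an arbitrary lattice $L$ is chain-modular if and
only if $\mathbf{m}\cup\mathbf{c}$ generates a distributive sublattice for
every chain $\mathbf{c}$.
\end{cor}

\begin{proof}
Distributivity implies chain-modularity as before. For the converse, any
three elements of the generated sublattice involve only finitely many
generators, so we may take both chains to be finite. Adjoin new bounds
$\hat{0}$ and $\hat{1}$ to $L$ and to both chains. This preserves
chain-modularity, since the modular law is trivial when one of its three
entries is $\hat{0}$ or $\hat{1}$. The argument of Section~\ref{sec:main}
now applies unchanged.
\end{proof}

\section{Equivalence with the graded conditions}\label{sec:graded}

We now deduce Theorem~\ref{thm:graded}. We use the standard fact that a
finite distributive lattice is graded, with every element rank modular
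\cite[Sections 3.3 and 3.4]{Stanley:2012}.

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Write $\mathbf{m}$ as $\hat{0}=m_0\lessdot\cdots\lessdot m_n=\hat{1}$.

(1) $\Rightarrow$ (2). Let $\mathbf{c}$ be a maximal chain of $L$. Both
$\mathbf{m}$ and $\mathbf{c}$ are maximal in the distributive sublattice $K$
that they generate, so $\mathbf{c}$ has length $n$. Thus $L$ is graded.
Every maximal chain of $K$ has length $n$, so the rank functions of $K$ and
$L$ agree on $K$. Choosing $\mathbf{c}$ to pass through a given element $z$
yields the rank modular identity for $m_i$ and $z$.

(2) $\Rightarrow$ (3). For $m\in\mathbf{m}$ and $x\leq y$, consider the
elements $x\vee(m\wedge y)\leq(x\vee m)\wedge y$. The meet of either with
$m$ is $m\wedge y$, and the join of either with $m$ is $m\vee x$. By rank
modularity they have the same rank, so they are equal.

(3) $\Rightarrow$ (1). Fix $z\in L$, and consider the $2n$ steps of
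\[
\hat{0}=z\wedge m_0\leq\cdots\leq z\wedge m_n=z
=z\vee m_0\leq\cdots\leq z\vee m_n=\hat{1}.
\]
Each step is an equality or a cover, as Liu observed (see
\cite[Lemma 5]{Thomas:2005}). Indeed, if
$z\vee m_{i-1}\leq y<z\vee m_i$, then $m_i\wedge y=m_{i-1}$, and
\eqref{eq:L} gives $y=(z\vee m_i)\wedge y=z\vee m_{i-1}$. The steps below
$z$ are dual. Since $L$ is graded, exactly $n$ steps are strict.

Now put $a_i=m_{i-1}\vee(z\wedge m_i)$ and
$b_i=(m_{i-1}\vee z)\wedge m_i$. Then $a_i\leq b_i$, and both lie in
$\{m_{i-1},m_i\}$. The step $z\wedge m_{i-1}\leq z\wedge m_i$ is strict
exactly when $a_i=m_i$, and the step $z\vee m_{i-1}\leq z\vee m_i$ is strict
exactly when $b_i=m_{i-1}$. Hence
\[
\#\{i:a_i=m_i\}=n-\#\{i:b_i=m_{i-1}\}=\#\{i:b_i=m_i\}.
\]
The first set is contained in the last, so $a_i=b_i$ for all $i$. Thus the
cover relations of $\mathbf{m}$ satisfy \eqref{eq:R}, and
Corollary~\ref{cor:covers} applies.
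\end{proof}

\section{Questions}\label{sec:questions}

Corollary~\ref{cor:general} holds in every lattice, but the passage to rank
modularity in Section~\ref{sec:graded} depends on counting. A
\emph{$[0,1]$-grading} of a lattice is a map to the real interval $[0,1]$
that is an order isomorphism on each maximal chain. Our argument does not
settle the following question of Foldes and Woodroofe.

\begin{question}[{\cite[Section 3.2]{FW:2025}}]
Suppose that a $[0,1]$-graded lattice has a chain-modular maximal chain.
Must some grading make every element of this chain rank modular?
\end{question}

\end{document}
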